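# Robust Estimation of Large Elliptical Copulas under Adversarial Contamination

Claude

*Autonomous unpublished manuscript*

**Abstract**

We propose a reweighted Kendall's tau estimator of the latent correlation matrix $\Sigma$ of a $d$-dimensional transelliptical distribution, when an adversary may replace a fraction $\epsilon$ of the $n$ observations. No condition is placed on the moments, the monotone marginal transformations, or the smallest eigenvalue. We prove that for $n\ge d$ the minimax risk in the Frobenius norm is of order $d/\sqrt n+\|\Sigma\|\epsilon$, the same as for Gaussian data. The proposed estimator runs in polynomial time and attains the two terms up to factors $\sqrt{\log d}$ and $\log(1/\epsilon)$. The analysis rests on a new tail bound for quadratic forms in the signs of an arbitrary Gaussian vector.

## 1 Introduction

Let $X_1,\dots,X_n$ be independent copies of a random vector

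$$X=(f_1(W_1),\dots,f_d(W_d))^\top,$$

where $f_1,\dots,f_d$ are unknown strictly increasing functions and $W$ is elliptical with a scatter matrix $\Sigma=[\rho_{jk}]$ of unit diagonal. This is the transelliptical, or elliptical copula, model (Fang et al., 2002; Han and Liu, 2014). It contains the Gaussian copula model. We wish to estimate $\Sigma$ after up to $\epsilon n$ observations have been replaced by arbitrary points.

The standard estimator is the sine transform of Kendall's tau (Liu et al., 2012; Xue and Zou, 2012). Contamination moves each of its entries by only $O(\epsilon)$. When $d$ is large, however, these errors accumulate to order $d\epsilon$ in both the Frobenius and the spectral norm (Section 4).

For Gaussian data this accumulation can be avoided. Diakonikolas et al. (2019) obtain relative Frobenius error $O(\epsilon\log(1/\epsilon))$ in polynomial time; see also Lai et al. (2016). For elliptical data, Chen et al. (2018) find the minimax spectral rate under Huber contamination. Novikov (2025) gives a polynomial-time estimator with the Gaussian guarantee, provided that the effective rank is at least $C\log d$ and $\epsilon\ge C\log d/\sqrt d$.

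These methods rely on the linear structure of the observations, which the functions $f_j$ destroy. Estimating the $f_j$ first is no immediate remedy, since contamination can move each of the $d$ empirical margins by $\epsilon$. To our knowledge, it has been open whether any estimator, at any computational cost, has a dimension-free contamination error in the Frobenius norm, even for the Gaussian copula.

This paper answers the question. We take our approach from Fan et al. (2015), who build confidence intervals for the risk of a portfolio. They work with products of signs of pairwise differences, which are bounded and whose means do not depend on the tails. They recover $\Sigma$ by the sine transform and estimate the variance of the resulting statistic by resampling. We use the resampled variance for a different purpose. It tells us how much the sign products should vary in every direction, so excess variance exposes the outliers.

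On the theoretical side, we prove three results.

1. Over $\{\|\Sigma\|\le K\}$, the minimax Frobenius risk is of order $d/\sqrt n+K\epsilon$.
2. A polynomial-time estimator that does not know $\|\Sigma\|$ has risk $O\{d\sqrt{\log d/n}+\|\Sigma\|\epsilon\log(1/\epsilon)\}$.
3. A centered quadratic form in the signs of $N(0,\Sigma)$ is sub-exponential, with scale $\|\Sigma\|$ times the Frobenius norm of its coefficients.

### 1.1 Other Related Work

For clean transelliptical data, spectral norm bounds appear in Wegkamp and Zhao (2016) and Han and Liu (2017). The latter paper asks when linear forms in the sign vector are sub-Gaussian. Barber and Kolar (2018) prove this with a constant depending on the condition number, and we borrow their Gaussian splitting in Lemma 6.3. The inequality of Chen et al. (2015) yields the constant $\|\Sigma\|$. Frobenius norm estimation requires control of general quadratic forms, which these results do not provide.

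Loh and Tan (2018) give entrywise bounds for rank correlations under contamination, and Alquier et al. (2023) study robust parametric copula estimation in fixed dimension. Recent results beyond the Gaussian family assume light tails or moment bounds for the observations (Diakonikolas et al., 2025; Storozhenko, 2026; Oliveira et al., 2026).

Three algorithmic devices below are known. Reweighting by a semidefinite program centered at the current estimate is from Cheng et al. (2019). Alternating it with a model-based update of the covariance follows Diakonikolas et al. (2019, 2021). Minimum distance estimation with smooth bounded test functions is used by Gao et al. (2020). Our contribution is the theory that makes these devices work for sign products at every $\Sigma$, together with a convex version of the sine transform.

### 1.2 Notation

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the spectral norm and $\|\cdot\|_F$ for the Frobenius norm. The letters $c,C,C_0,\dots$ denote positive absolute constants. The letter $\epsilon_0$ denotes a sufficiently small one. Throughout, $n,d\ge2$ and $D=d(d-1)/2$.

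For $y\in\mathbb R^d$, let $q(y)=(y_jy_k)_{j<k}\in\mathbb R^D$. For $a\in\mathbb R^D$, let $Q_a(y)=a^\top q(y)$. Let $A$ be the symmetric matrix with zero diagonal and entries $a_{jk}$, and let $A_j$ be its $j$th row. Thus $\sum_j|A_j|^2=2|a|^2$. For $F:\{\pm1\}^d\to\mathbb R$, put

$$\Delta_jF=\tfrac12\big(F|_{y_j=1}-F|_{y_j=-1}\big).$$

The symbol $\mathbb E_\Sigma$ refers to $Y=\operatorname{sign}(Z)$ with $Z\sim N(0,\Sigma)$.

### 1.3 Paper Organization

Section 2 defines the estimators and Section 3 states their guarantees. Section 4 compares them with the usual estimator in an example. Section 5 discusses what remains open. The proofs are collected in Section 6.

## 2 Reweighted Kendall's Tau

We make two assumptions.

- **(A0).** $X_1,\dots,X_n$ are independent copies of $(f_j(u_j^\top V))_{j\le d}$. Here the $f_j$ are strictly increasing, $u_1,\dots,u_d\in\mathbb R^d$ are unit vectors with Gram matrix $\Sigma$, and $V$ is spherically symmetric with $\mathbb P(V=0)=0$.
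- **(A1).** We observe $\widetilde X_1,\dots,\widetilde X_n$, where $\widetilde X_i\ne X_i$ for at most $\epsilon n$ indices and $0<\epsilon\le\epsilon_0$. The indices and the replacements may depend on the whole clean sample.

The matrix $\Sigma$ may be singular. If $V'$ is an independent copy of $V$, then $V-V'$ is spherically symmetric and almost surely nonzero, so its direction is uniform. Hence

$$\operatorname{sign}(X_2-X_1)\overset{d}{=}\operatorname{sign}(Z),\qquad Z\sim N(0,\Sigma). \tag{2.1}$$

The mean and covariance of the sign products therefore depend on $\Sigma$ alone. We denote them by

$$\tau(\Sigma):=\mathbb E_\Sigma q(Y)=\Big(\frac2\pi\arcsin\rho_{jk}\Big)_{j<k},\qquad \Gamma(\Sigma):=\operatorname{Cov}_\Sigma\{q(Y)\}.$$

The formula for Kendall's tau is classical (Lindskog et al., 2003). It gives

$$\|\Sigma-\Sigma'\|_F\le3|\tau(\Sigma)-\tau(\Sigma')|. \tag{2.2}$$

Put $N=\lfloor n/2\rfloor$ and $\eta=3\epsilon$. Our estimators use only the vectors

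$$x_i=q\{\operatorname{sign}(\widetilde X_{2i}-\widetilde X_{2i-1})\},\qquad i=1,\dots,N,$$

with $\operatorname{sign}(0)=1$. Let $x_i^\circ$ be their clean counterparts. These are independent, and $x_i\ne x_i^\circ$ for at most $\eta N$ indices.

### 2.1 Known Spectral Bound

Suppose that a bound $K\ge\|\Sigma\|$ is available. Set

$$L=C_0\Big(K+\frac d{\sqrt n}\Big),\qquad \psi_L(x)=L\tanh(x/L),$$

where $C_0$ is a large absolute constant. Let $\widehat\Sigma^{\rm md}$ minimize

$$\sup_{|a|\le1,\ |m|\le d}\Big|\frac1N\sum_{i=1}^N\psi_L(a^\top x_i-m)-\mathbb E_{\Sigma'}\psi_L\{Q_a(Y)-m\}\Big| \tag{2.3}$$

over correlation matrices $\Sigma'$ with $\|\Sigma'\|\le K$. This estimator serves to identify the minimax rate. We do not claim that it can be computed efficiently.

### 2.2 Unknown Spectral Bound

The second estimator needs only $\epsilon$. Start from $\Sigma_0=I$. For $t=0,\dots,T-1$, with $T=\lceil\log_2n\rceil$, write $\tau_t=\tau(\Sigma_t)$ and perform three steps.

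1. **Resample.** Draw $B=d^4n^2$ independent vectors $Z_b^*\sim N(0,\Sigma_t)$. With $x_b^*=q(\operatorname{sign}Z_b^*)$, set
$$\widehat\Gamma_t=\frac1B\sum_{b=1}^B(x_b^*-\tau_t)(x_b^*-\tau_t)^\top.$$

2. **Reweight.** Over $w\in[0,1]^N$ with $\sum_iw_i=(1-\eta)N$, minimize
$$\lambda_{\max}\Big\{\frac1N\sum_{i=1}^Nw_i(x_i-\tau_t)(x_i-\tau_t)^\top-\widehat\Gamma_t\Big\}. \tag{2.4}$$
Let $\mu=\sum_iw_ix_i/\sum_iw_i$.

3. **Transform.** Let $\Sigma_{t+1}$ minimize, over all correlation matrices $\Sigma'=[\rho'_{jk}]$,
$$J_\mu(\Sigma')=2\sum_{j<k}\Big\{1-\cos\Big(\frac\pi2\mu_{jk}\Big)\sqrt{1-\rho_{jk}'^2}-\sin\Big(\frac\pi2\mu_{jk}\Big)\rho'_{jk}\Big\}. \tag{2.5}$$

The output is $\widehat\Sigma=\Sigma_T$. The cosines in (2.5) are nonnegative, so both minimizations are convex and can be written as semidefinite programs. Each needs to be solved only to additive accuracy $1/n$. The running time is therefore polynomial in $n$ and $d$.

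**Remark 2.1.** If the matrix with unit diagonal and entries $\sin(\pi\mu_{jk}/2)$ is positive semidefinite, it minimizes (2.5). Otherwise, (2.5) acts as a projection on the scale of Kendall's tau. The ordinary nearest correlation matrix would not suffice for our proof, because the arcsine is not Lipschitz near $\pm1$.

## 3 Finite-Sample Theory

### 3.1 Theory for Sign Products

The first theorem controls the clean sign products in every direction.

**Theorem 3.1** (tails). For every correlation matrix $\Sigma$, every $a\in\mathbb R^D$ and every $p\ge2$,

$$\|Q_a(Y)-\mathbb E_\Sigma Q_a(Y)\|_{L^p}\le Cp\,\|\Sigma\|\,|a|.$$

In particular, $\|\Gamma(\Sigma)\|\le C\|\Sigma\|^2$.

This is the bound satisfied by quadratic forms in $Z$ itself. The next theorem justifies the resampling step.

**Theorem 3.2** (variance). If $\Sigma,\Sigma'$ are correlation matrices with norms at most $K$, then

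$$\|\Gamma(\Sigma)-\Gamma(\Sigma')\|\le CK|\tau(\Sigma)-\tau(\Sigma')|.$$

The third theorem shows that bounded test functions separate any two models.

**Theorem 3.3** (separation). Let $\Sigma\ne\Sigma'$ be correlation matrices with norms at most $K$. Put

$$\delta=|\tau(\Sigma)-\tau(\Sigma')|,\qquad a=\{\tau(\Sigma)-\tau(\Sigma')\}/\delta,\qquad m=a^\top\tau(\Sigma').$$

For every $L\ge C_0K$, the function $F=\psi_L(Q_a-m)$ satisfies

$$\mathbb E_\Sigma F-\mathbb E_{\Sigma'}F\ge c_0\min(\delta,L).$$

### 3.2 Theory with a Known Spectral Bound

Let $\mathcal R(n,d,K,\epsilon)$ be the minimax value of the expected Frobenius error. The supremum is over all laws in **(A0)** with $\|\Sigma\|\le K$ and all, possibly randomized, adversaries in **(A1)**.

**Theorem 3.4** (minimax rate). Under **(A0)**–**(A1)**, if $\|\Sigma\|\le K$, then

$$\mathbb E\|\widehat\Sigma^{\rm md}-\Sigma\|_F\le C\Big(\frac d{\sqrt n}+K\epsilon\Big).$$

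Conversely, if $2\le K\le d\le n$, then $\mathcal R(n,d,K,\epsilon)\ge c(d/\sqrt n+K\epsilon)$. The lower bound already holds for centered Gaussian data.

Thus the unknown margins and the unknown radial law together cost at most a constant factor.

### 3.3 Theory with an Unknown Spectral Bound

**Theorem 3.5** (polynomial time). Under **(A0)**–**(A1)**, the estimator of Section 2.2 satisfies

$$\mathbb E\|\widehat\Sigma-\Sigma\|_F\le C\Big\{d\sqrt{\frac{\log d}n}+\|\Sigma\|\,\epsilon\log\frac1\epsilon\Big\}.$$

For the Gaussian copula, this gives a guarantee for the whole copula.

**Corollary 3.1.** Let $\mathsf C_\Sigma$ be the Gaussian copula with correlation matrix $\Sigma$. Suppose that $\Sigma$ has condition number $\kappa$ and that $n\ge d^2\log d/\epsilon^2$. Under **(A0)**–**(A1)**,

$$\mathbb E\,d_{\rm TV}(\mathsf C_{\widehat\Sigma},\mathsf C_\Sigma)\le C\kappa\,\epsilon\log(1/\epsilon).$$

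**Remark 3.6.** The factor $\log(1/\epsilon)$ also appears in the best known polynomial-time bounds for Gaussian data under **(A1)**. Diakonikolas et al. (2017) give statistical query evidence that it is needed there. Compared with Novikov (2025), Theorem 3.5 allows unknown margins and has no condition on the effective rank or lower bound on $\epsilon$. On the other hand, his bound is in the relative Frobenius norm, which is stronger when $\Sigma$ is ill-conditioned.

## 4 An Example

Let $X\sim N(0,I)$. Replace $\lfloor\epsilon n\rfloor$ observations by distinct multiples of $(1,\dots,1)$ that exceed all clean values. Every pair of observations involving an outlier is then concordant in all coordinates.

As $n\to\infty$, each sample Kendall's tau converges to $2\epsilon-\epsilon^2$. Every off-diagonal entry of the usual estimator thus converges to a common value of at least $\epsilon$. Its limiting error is at least $(d-1)\epsilon$ in both the Frobenius and the spectral norm. By Theorem 3.5, the limiting risk of $\widehat\Sigma$ is at most $C\epsilon\log(1/\epsilon)$ for every $d$.

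## 5 Conclusion and Discussion

We have determined the minimax Frobenius rate for the latent correlation matrix of a contaminated transelliptical sample, and attained it up to logarithmic factors in polynomial time. The estimators use only coordinatewise comparisons between observations.

Three questions are left open. First, we have not removed the factor $\sqrt{\log d}$ from Theorem 3.5. Second, when $\|\Sigma\|$ is of order $d$, as under a pervasive factor, the optimal term $\|\Sigma\|\epsilon$ is itself of order $d\epsilon$. A relative norm would be more informative in that case, and our results do not give a dimension-free bound for it. Third, we treat independent observations. An extension to the mixing time series of Fan et al. (2015) would need dependent versions of the empirical bounds in Sections 6.5 and 6.6.

## 6 Proofs

The law of $Y$ is continuous in $\Sigma$, and replacing $\Sigma$ by $(1-s)\Sigma+sI$ does not increase its norm. In the lemmas and in the proofs of Theorems 3.1–3.3, we may therefore assume that all correlation matrices are positive definite. We write $Z_j=u_j^\top g$ with $g$ standard Gaussian.

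We will use the bounds

$$\sum_k\rho_{jk}^2\le\|\Sigma\|,\qquad|\tau_{jk}|\le|\rho_{jk}|,\qquad\|\mathbb E_\Sigma YY^\top\|\le\|\Sigma\|. \tag{6.1}$$

The first follows from $\Sigma^2\preceq\|\Sigma\|\Sigma$, and the second from convexity of the arcsine on $[0,1]$. For the third, the arcsine series expresses $\mathbb E_\Sigma YY^\top$ as a convex combination of Hadamard powers of $\Sigma$. Each has norm at most $\|\Sigma\|$ by Schur's inequality.

### 6.1 Supporting Lemmas

**Lemma 6.1** (standard inequalities). Let $p\ge2$.

(a) (Pisier, 1986.) For Lipschitz $f$ and standard Gaussian $g$,
$$\|f(g)-\mathbb Ef(g)\|_{L^p}\le C\sqrt p\,\big\||\nabla f(g)|\big\|_{L^p}.$$

(b) (Hoeffding's inequality; Rudelson and Vershynin, 2013.) If $\zeta$ has independent centered coordinates bounded by 2, then $\|v^\top\zeta\|_{L^p}\le C\sqrt p|v|$ and $\|Q_a(\zeta)\|_{L^p}\le Cp|a|$.

(c) (Carlen and Krée, 1991; Kazamaki, 1994.) A continuous martingale $M$ on $[0,1]$ satisfies $\|M_1-M_0\|_{L^p}\le C\sqrt p\,\|\langle M\rangle_1\|_{L^{p/2}}^{1/2}$. If $|M|\le1$, then $\mathbb E\langle M\rangle_1^k\le k!$ for all integers $k\ge1$.

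(d) (Ledoux and Talagrand, 1991.) Let $\xi_i$ be i.i.d. and let $\sigma_i$ be independent random signs. If $f$ is 1-Lipschitz with $f(0)=0$, then for a class $\mathcal H$ of real functions,
$$\mathbb E\sup_{h\in\mathcal H}\Big|\sum_i\{f(h(\xi_i))-\mathbb Ef(h(\xi_i))\}\Big|\le4\,\mathbb E\sup_{h\in\mathcal H}\Big|\sum_i\sigma_ih(\xi_i)\Big|.$$

(e) (Tropp, 2015.) Independent centered symmetric $D\times D$ matrices with $\|H_i\|\le b$ satisfy
$$\mathbb E\Big\|\sum_iH_i\Big\|\le C\Big\{\Big\|\sum_i\mathbb EH_i^2\Big\|^{1/2}\sqrt{\log(2D)}+b\log(2D)\Big\}.$$

**Lemma 6.2** (paving). Unit vectors whose Gram matrix has norm at most $K$ can be partitioned into at most $C_1K$ sets, each having a Gram matrix with spectrum in $[1/2,3/2]$.

*Proof.* We use two results of Marcus et al. (2015).

Their Corollary 1.5 states that if $\sum_jv_jv_j^\top=I$ and $|v_j|^2\le\beta$, then for each integer $r\ge1$ there is a partition into $r$ sets $S$ with $\|\sum_{j\in S}v_jv_j^\top\|\le(r^{-1/2}+\beta^{1/2})^2$. By adding short vectors, this also holds when $\sum_jv_jv_j^\top\preceq I$. Taking $v_j=u_j/\sqrt K$ and $r=\lceil K\rceil$ gives Gram matrices of norm at most 4.

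Their Theorem 6.1 implies that the indices of any symmetric matrix $H$ with zero diagonal can be partitioned into at most $36^4$ sets with $\|H_{S,S}\|\le\|H\|/6$. Apply this to each of the Gram matrices above minus the identity, which has norm at most 3. □

**Lemma 6.3.** If $\Sigma$ has condition number at most $\kappa$, then $\|Q_a(Y)-\mathbb EQ_a(Y)\|_{L^p}\le C\kappa p|a|$ for $p\ge2$.

*Proof.* Let $\lambda=\lambda_{\min}(\Sigma)$. Write $Z=W+\sqrt\lambda\,g'$, where $W=(\Sigma-\lambda I)^{1/2}g$ and $g,g'$ are independent standard Gaussian vectors. Given $g$, the $Y_j$ are independent with means $h_j=2\Phi(W_j/\sqrt\lambda)-1$.

The map $g\mapsto h$ is $\sqrt\kappa$-Lipschitz and has mean zero. Lemma 6.1(a) gives $\|A_j^\top h\|_{L^p}\le C\sqrt{p\kappa}|A_j|$. By Minkowski's inequality in $L^{p/2}$,

$$\big\||Ah|\big\|_{L^p}\le C\sqrt{p\kappa}\,|a|. \tag{6.2}$$

Now decompose

$$Q_a(Y)=Q_a(h)+(Ah)^\top(Y-h)+Q_a(Y-h).$$

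The last two terms are centered given $g$. By Lemma 6.1(b) and (6.2), their $L^p$ norms are at most $Cp\sqrt\kappa|a|$ and $Cp|a|$. The gradient of $Q_a(h)$ in $g$ has length at most $\sqrt\kappa|Ah|$. So Lemma 6.1(a) and (6.2) bound the centered first term by $Cp\kappa|a|$. □

**Lemma 6.4.** Let $F:\{\pm1\}^d\to\mathbb R$ satisfy $|\Delta_jF|\le b_j$ for each $j$. Then $\|F(Y)-\mathbb EF(Y)\|_{L^p}\le Cp\|\Sigma\|^{1/2}|b|$ for $p\ge2$.

*Proof.* Let $Z(t)$ be a Brownian motion with covariance $t\Sigma$, and put $s_t=\sqrt{1-t}$. For $t<1$, define

$$f_t(z)=\mathbb EF\{\operatorname{sign}(z+s_tZ)\}.$$

The function $F\circ\operatorname{sign}$ jumps by $2\Delta_jF$ across the hyperplane $\{z_j=0\}$. Hence, with $\varphi$ the standard normal density,

$$|\partial_jf_t(z)|\le b_j\cdot2s_t^{-1}\varphi(z_j/s_t).$$

The martingale $M^j_t=2\Phi\{Z_j(t)/s_t\}-1$ is bounded by 1 and has quadratic variation $\int[2s_t^{-1}\varphi\{Z_j(t)/s_t\}]^2dt$. The martingale $M_t=f_t(Z(t))$ runs from $\mathbb EF(Y)$ to $F(\operatorname{sign}Z(1))$, and

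$$\langle M\rangle_1=\int_0^1\nabla f_t^\top\Sigma\nabla f_t\,dt\le\|\Sigma\|\sum_jb_j^2\langle M^j\rangle_1.$$

Lemma 6.1(c) gives $\|\langle M^j\rangle_1\|_{L^{p/2}}\le p$. Minkowski's inequality and the first part of Lemma 6.1(c) finish the proof. □

For $j<k$, let $\mathbb E^{jk}_\Sigma$ denote expectation conditional on $Z_j=Z_k=0$. It is applied only to functions of $(Y_l)_{l\notin\{j,k\}}$.

**Lemma 6.5** (interpolation). Let $\Sigma_s=(1-s)\Sigma'+s\Sigma$, $\tau(s)=\tau(\Sigma_s)$ and $\delta=|\tau(1)-\tau(0)|$. For every $F:\{\pm1\}^d\to\mathbb R$,

$$\frac d{ds}\mathbb E_{\Sigma_s}F=\sum_{j<k}\dot\tau_{jk}(s)\,\mathbb E^{jk}_{\Sigma_s}\Delta_j\Delta_kF. \tag{6.3}$$

Moreover, $|\tau(s)-\tau(0)|\le\delta$ and $\int_0^1|\dot\tau(s)|ds\le3\delta$.

*Proof.* Identity (6.3) is the reduction formula of Plackett (1954). The Gaussian density satisfies $\partial\varphi_\Sigma/\partial\rho_{jk}=\partial_j\partial_k\varphi_\Sigma$. Integrating over the four quadrants in $(z_j,z_k)$ gives

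$$\frac{\partial}{\partial\rho_{jk}}\mathbb E_\Sigma F=\frac{4}{2\pi\sqrt{1-\rho_{jk}^2}}\,\mathbb E_\Sigma^{jk}\Delta_j\Delta_kF,$$

and the prefactor equals $d\tau_{jk}/d\rho_{jk}$.

Each $\tau_{jk}(s)$ is monotone in $s$, which gives the first bound. For the second, $h(s)=1-\rho_{jk}(s)^2$ is concave and nonnegative, so $h(s)\ge\min(s,1-s)\max h$. Also,

$$|\tau_{jk}(1)-\tau_{jk}(0)|\ge\frac2\pi\frac{|\dot\rho_{jk}|}{\sqrt{\max h}},\qquad|\dot\tau_{jk}(s)|=\frac2\pi\frac{|\dot\rho_{jk}|}{\sqrt{h(s)}}.$$

It follows that $|\dot\tau(s)|\le\delta/\sqrt{\min(s,1-s)}$. The integral of this bound is $2\sqrt2\,\delta$. □

For fixed $j<k$, write

$$Q_a(y)=R+y_j\alpha+y_k\beta+a_{jk}y_jy_k, \tag{6.4}$$

where $R$, $\alpha$ and $\beta$ do not involve $y_j$ or $y_k$. The next lemma uses Theorem 3.1, whose proof does not depend on it.

**Lemma 6.6** (conditioning). If $\|\Sigma\|\le K$, then

$$\mathbb E^{jk}_\Sigma\alpha^2\le12K|A_j|^2,\qquad\mathbb E^{jk}_\Sigma\beta^2\le12K|A_k|^2,\qquad\mathbb E^{jk}_\Sigma\{R-a^\top\tau(\Sigma)\}^2\le CK^2|a|^2.$$

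*Proof.* Let $P$ be the orthogonal projection onto the span of $u_j$ and $u_k$. Conditioning replaces $u_l$ by $(I-P)u_l$. Put $p_l=|Pu_l|^2$, so that $\sum_lp_l\le2K$. The set $\mathcal J=\{l:p_l>1/2\}$ contains $j$ and $k$ and has at most $4K$ elements.

For $l\notin\mathcal J$, let $\tilde u_l=(I-P)u_l/\sqrt{1-p_l}$. These unit vectors have a Gram matrix $\tilde\Sigma$ of norm at most $2K$. Take $v$ supported outside $\{j,k\}$. Using Cauchy–Schwarz on $\mathcal J$ and (6.1) on its complement,

$$\{\mathbb E^{jk}_\Sigma(v^\top Y)^2\}^{1/2}\le(\sqrt{4K}+\sqrt{2K})|v|\le\sqrt{12K}|v|. \tag{6.5}$$

This proves the first two claims.

For the third, first consider pairs that meet $\mathcal J$. Assign each such pair in $R$ to one of its indices $l\in\mathcal J$. The terms assigned to $l$ equal $Y_l$ times a linear form whose coefficient vector has length at most $|A_l|$. By (6.5), their total conditional $L^2$ norm is at most

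$$\sqrt{12K}\sum_{l\in\mathcal J}|A_l|\le CK|a|.$$

By (6.1), the pairs meeting $\mathcal J$ contribute at most $|a|\sqrt{|\mathcal J|K}\le2K|a|$ to $|a^\top\tau(\Sigma)|$.

The remaining part of $R$ has conditional variance at most $CK^2|a|^2$, by Theorem 3.1 applied to $\tilde\Sigma$. It remains to compare its conditional and unconditional means. With $\tilde\tau=\tau(\tilde\Sigma)$, we claim that for distinct $l,m\notin\mathcal J$,

$$|\tilde\tau_{lm}-\tau_{lm}|\le C\{\sqrt{p_lp_m}+|\rho_{lm}|(\sqrt{p_l}+\sqrt{p_m})\}. \tag{6.6}$$

Suppose first that $|\rho_{lm}|\ge1/4$. We have $\tau_{lm}=1-(2/\pi)\angle(u_l,u_m)$ and $\angle(u_l,\tilde u_l)=\arcsin\sqrt{p_l}\le(\pi/2)\sqrt{p_l}$. The triangle inequality for angles bounds the left side of (6.6) by $\sqrt{p_l}+\sqrt{p_m}$, as required.

Suppose next that $|\rho_{lm}|<1/4$. From

$$\tilde\rho_{lm}=\frac{\rho_{lm}-(Pu_l)^\top Pu_m}{\sqrt{(1-p_l)(1-p_m)}},$$

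we get $|\tilde\rho_{lm}-\rho_{lm}|\le2\sqrt{p_lp_m}+2|\rho_{lm}|\max(p_l,p_m)$. Since $|\arcsin x-\arcsin y|\le C|x-y|$ whenever $|x|\le1$ and $|y|\le1/4$, (6.6) follows again.

Squaring (6.6), summing, and using (6.1), we obtain

$$\sum_{l<m,\ l,m\notin\mathcal J}(\tilde\tau_{lm}-\tau_{lm})^2\le C\Big\{\Big(\sum_lp_l\Big)^2+K\sum_lp_l\Big\}\le CK^2.$$

By Cauchy–Schwarz, the two means differ by at most $CK|a|$. □

### 6.2 Proof of Theorem 3.1

*Proof.* Put $K=\|\Sigma\|$ and $\mathcal N(a)=\|Q_a(Y)-\mathbb EQ_a(Y)\|_{L^p}$. This is a seminorm in $a$. Call a pair $(j,k)$ strong if $|\rho_{jk}|>1/4$, and weak otherwise. It suffices to treat vectors $a$ supported on one of the two types.

*Strong pairs.* By (6.1), each index lies in at most $16K$ strong pairs. Hence $|\Delta_jQ_a|\le4\sqrt K|A_j|$, and Lemma 6.4 gives $\mathcal N(a)\le CpK|a|$.

*Weak pairs.* Partition the indices into $r\le C_1K$ sets by Lemma 6.2. Split $a$ into at most $r^2$ pieces, according to the sets containing the two indices. The Euclidean norms of the pieces sum to at most $r|a|$. It therefore suffices to show that

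$$\mathcal N(a)\le Cp|a| \tag{6.7}$$

for a single piece. For a piece inside one set, this is Lemma 6.3.

Consider a piece supported on weak pairs in $S\times S'$, where $S\ne S'$. The Gram matrix of $S\cup S'$ may be nearly singular. We will express $a$ as an average of vectors supported on well-conditioned subsets.

Form $G\subset S$ by keeping each index independently with probability $1/48$. Define

$$G'=\Big\{k\in S':\sum_{l\in G}\rho_{lk}^2\le\frac18\Big\}.$$

For each $k$ we have $\sum_{l\in S}\rho_{lk}^2\le3/2$. If $(j,k)\in S\times S'$ is weak, Markov's inequality gives

$$\pi_{jk}:=\mathbb P(j\in G,\ k\in G')\ge\frac1{48}\,\mathbb P\Big(\sum_{l\in G\setminus\{j\}}\rho_{lk}^2\le\frac1{16}\Big)\ge\frac1{96}.$$

Let $a^G_{jk}=a_{jk}\mathbf 1\{j\in G,k\in G'\}/\pi_{jk}$ on these pairs, and zero elsewhere. Then $a=\mathbb E_Ga^G$ and $|a^G|\le96|a|$. By Jensen's inequality, it is enough to prove (6.7) for $a^G$ with $G$ fixed.

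Let $P$ project onto the span of $\{u_l:l\in G\}$. For $k\in G'$,

$$|Pu_k|^2=\Sigma_{k,G}\Sigma_{G,G}^{-1}\Sigma_{G,k}\le1/4.$$

The vectors $v_k=(I-P)u_k$ thus have squared lengths at least $3/4$. After normalization, their Gram matrix has norm at most 2. By Lemma 6.2, $G'$ splits into at most $2C_1$ sets $G''$ on which the Gram matrix of the $v_k$ is at least $(3/8)I$.

Fix such a set and let $z=\sum_{l\in G}x_lu_l+\sum_{k\in G''}y_ku_k$. Applying $I-P$ shows that $|y|^2\le(8/3)|z|^2$. It follows that

$$|x|/\sqrt2\le\Big|\sum_{l\in G}x_lu_l\Big|\le|z|+\sqrt{3/2}\,|y|\le3|z|.$$

The Gram matrix of $G\cup G''$ therefore has spectrum in $[1/21,3]$. Applying Lemma 6.3 to each of these boundedly many sets proves (6.7). □

### 6.3 Proof of Theorem 3.2

*Proof.* Fix $|a|=1$ and use the path of Lemma 6.5, along which $\|\Sigma_s\|\le K$. The derivative of $\operatorname{Var}_{\Sigma_s}Q_a$ equals the derivative of $\mathbb E_{\Sigma_s}(Q_a-m)^2$ with $m$ held fixed at $a^\top\tau(s)$. By (6.4),

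$$\Delta_j\Delta_k(Q_a-m)^2=2a_{jk}(R-m)+2\alpha\beta.$$

Lemma 6.6 bounds the absolute conditional expectation of this expression by $CK(|a_{jk}|+|A_j||A_k|)$. As a vector indexed by $j<k$, this bound has length at most $CK$. Hence (6.3) gives

$$\Big|\frac d{ds}a^\top\Gamma(\Sigma_s)a\Big|\le CK|\dot\tau(s)|.$$

Integrate using Lemma 6.5, and take the supremum over $a$. □

### 6.4 Proof of Theorem 3.3

*Proof.* The function $\psi=\psi_L$ is increasing and 1-Lipschitz, with $\psi(0)=0$, $\psi'(0)=1$ and $|\psi''|\le1/L$.

Use (6.4), and put $z=R-m+y_j\alpha+y_k\beta$. Then $|\Delta_j\Delta_k\psi(z)|\le|\alpha\beta|/L$. By the mean value theorem, $\Delta_j\Delta_k\{\psi(z+a_{jk}y_jy_k)-\psi(z)\}$ equals $a_{jk}$ times an average of four values of $\psi'$. Their arguments are bounded in absolute value by $|R-m|+|\alpha|+|\beta|+1$. Thus

$$|\Delta_j\Delta_kF-a_{jk}|\le L^{-1}\big\{|a_{jk}|(|R-m|+|\alpha|+|\beta|+1)+|\alpha\beta|\big\}.$$

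Along the path of Lemma 6.5, $|a^\top\tau(s)-m|\le\delta$. By Lemma 6.6, the vector $(\mathbb E^{jk}_{\Sigma_s}\Delta_j\Delta_kF)_{j<k}$ is therefore within $C(K+\delta)/L$ of $a$. Integrating (6.3) gives

$$\mathbb E_\Sigma F-\mathbb E_{\Sigma'}F\ge\delta\{1-C_2(K+\delta)/L\}.$$

Set $c_1=1/(4C_2)$. If $\delta\le c_1L$ and $C_0\ge4C_2$, the right side is at least $\delta/2$.

If $\delta>c_1L$, note that $Q_a-m$ has mean $\delta$ under $\Sigma$ and mean zero under $\Sigma'$. By Theorem 3.1 and the Lipschitz property,

$$\mathbb E_\Sigma F-\mathbb E_{\Sigma'}F\ge\psi(\delta)-CK\ge L\tanh(c_1)-CK.$$

This is at least $L\tanh(c_1)/2$ when $C_0$ is large enough. The constant $c_0$ does not change if $C_0$ is increased further. □

### 6.5 Proof of Theorem 3.4

*Proof.* *Upper bound.* Let $U$ be the value of (2.3) at the true $\Sigma$, computed from the clean vectors $x_i^\circ$. Since $|x_i^\circ|\le d$, Lemma 6.1(d) gives

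$$\mathbb EU\le4\,\mathbb E\Big|\frac1N\sum_i\sigma_ix_i^\circ\Big|+4d\,\mathbb E\Big|\frac1N\sum_i\sigma_i\Big|\le\frac{8d}{\sqrt N}.$$

Contamination changes (2.3) by at most $2L\eta$. Put $\delta=|\tau(\widehat\Sigma^{\rm md})-\tau(\Sigma)|$. The test function of Theorem 3.3 is among those in (2.3). By the definition of $\widehat\Sigma^{\rm md}$ and the triangle inequality,

$$c_0\min(\delta,L)\le2U+4L\eta.$$

Take $C_0$ large and $\epsilon_0$ small, so that $\mathbb EU\le c_0L/16$ and $\eta\le c_0/16$. On the event $U\le c_0L/8$, the minimum must equal $\delta$, and so $\delta\le(2U+4L\eta)/c_0$.

Changing one clean vector changes $U$ by at most $2L/N$. By McDiarmid's inequality, the complementary event has probability at most $e^{-cN}$. As $\delta\le2d$ always,

$$\mathbb E\delta\le C(d/\sqrt N+L\eta)+2de^{-cN}\le C(d/\sqrt n+K\epsilon).$$

Now apply (2.2).

*Lower bound, contamination term.* Let $\mathbf e$ be the indicator vector of the first $\lfloor K\rfloor$ coordinates. Consider the centered Gaussian laws with covariance matrices

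$$I+\mathbf e\mathbf e^\top\quad\text{and}\quad I+(1+\epsilon/2)\mathbf e\mathbf e^\top.$$

Their correlation matrices have norms at most $K$. Within the block, their off-diagonal entries differ by at least $\epsilon/10$, so their Frobenius distance is at least $cK\epsilon$.

After whitening the first law, the second differs from it only in one variance, by at most $\epsilon/2$. Pinsker's inequality bounds their total variation distance by $\epsilon/4$. Couple the two samples optimally, row by row. By Markov's inequality, with probability at least $3/4$ they differ in at most $\epsilon n$ rows. On this event the adversary can turn the first sample into the second. Every estimator thus has risk at least $cK\epsilon$ under one of the two laws.

*Lower bound, sampling term.* Consider symmetric matrices $\Omega$ with zero diagonal and off-diagonal entries $\pm1$. At least half of them satisfy $\|\Omega\|\le C\sqrt d$. A Hamming ball of radius $D/4$ contains at most a fraction $e^{-D/8}$ of all such matrices. A greedy choice therefore gives $e^{D/8}/2$ matrices with $\|\Omega\|\le C\sqrt d$ and pairwise Hamming distances at least $D/4$.

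For a small constant $c_2$, put $\Sigma_\Omega=I+c_2\Omega/\sqrt n$. Since $n\ge d$, its spectrum lies in $[1/2,3/2]$. These matrices are separated by $cd/\sqrt n$ in Frobenius norm. The Kullback–Leibler divergence of $N(0,\Sigma_\Omega)^{\otimes n}$ from $N(0,I)^{\otimes n}$ is at most $n\|\Sigma_\Omega-I\|_F^2=2c_2^2D$.

Fano's inequality gives the bound $cd/\sqrt n$ once $d$ exceeds an absolute constant. For smaller $d$, use Le Cam's two-point bound with $\rho_{12}=\pm c_2/\sqrt n$ and all other correlations zero. □

### 6.6 Proof of Theorem 3.5

*Proof.* Write $K=\|\Sigma\|$, $\tau=\tau(\Sigma)$, $\Gamma=\Gamma(\Sigma)$ and $\xi_i=x_i^\circ-\tau$. Note that $|\xi_i|^2\le2d^2$.

*Step 1: the clean sample.* By Theorem 3.1, for $b=CK\log(1/\eta)$ with $C$ large, the function $f(x)=(x-b^2)_+$ satisfies

$$\mathbb Ef\{(v^\top\xi_1)^2\}\le\eta K^2\quad\text{for all }|v|=1.$$

Define

$$\nu=\Big|\frac1N\sum_i\xi_i\Big|,\qquad\gamma_1=\Big\|\frac1N\sum_i\xi_i\xi_i^\top-\Gamma\Big\|,$$

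$$\gamma_2=\sup_{|v|=1}\Big|\frac1N\sum_if\{(v^\top\xi_i)^2\}-\mathbb Ef\{(v^\top\xi_1)^2\}\Big|.$$

We have $\mathbb E\nu\le d/\sqrt N$. By Lemma 6.1(d,e) and $\|\Gamma\|\le CK^2$,

$$\mathbb E(\gamma_1+\gamma_2)\le8\,\mathbb E\Big\|\frac1N\sum_i\sigma_i\xi_i\xi_i^\top\Big\|\le C\Big(Kd\sqrt{\frac{\log d}N}+\frac{d^2\log d}N\Big).$$

Set $\Lambda=2\eta b^2+\eta K^2+\gamma_1+\gamma_2$. The inequality $2xy\le x^2+y^2$ gives

$$\mathbb E(\eta\Lambda)\le C\Big\{K^2\eta^2\log^2\frac1\eta+\frac{d^2\log d}N\Big\}. \tag{6.8}$$

Let $g\in[0,1]^N$ satisfy $\sum_i(1-g_i)\le2\eta N$. Since $x\le b^2+f(x)$, every unit vector $v$ satisfies

$$\frac1N\sum_i(1-g_i)(v^\top\xi_i)^2\le\Lambda. \tag{6.9}$$

By Cauchy–Schwarz, it follows that

$$\Big|\frac1N\sum_ig_i\xi_i\Big|\le\nu_1:=\nu+\sqrt{2\eta\Lambda}. \tag{6.10}$$

These bounds hold simultaneously for all such $g$, so $g$ may depend on the data.

*Step 2: reweighting.* Fix an iteration and put

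$$\delta_t=|\tau_t-\tau|,\qquad e_t=\|\widehat\Gamma_t-\Gamma(\Sigma_t)\|.$$

The second moment of the Frobenius norm gives $\mathbb Ee_t\le2d^2/\sqrt B=2/n$. By (2.2), $\|\Sigma_t\|\le K+3\delta_t$. Theorem 3.2 then yields

$$\|\widehat\Gamma_t-\Gamma\|\le e_t+C(K+\delta_t)\delta_t. \tag{6.11}$$

Call an index $i$ good if $x_i=x_i^\circ$, and bad otherwise. For any feasible $w$, the vector $g_i=w_i\mathbf 1\{i\text{ good}\}$ satisfies the condition of Step 1. For good $i$ we have $x_i-\tau_t=\xi_i+(\tau-\tau_t)$. Expanding the outer product and using (6.9)–(6.11), we obtain

$$\Big\|\frac1N\sum_{i\text{ good}}w_i(x_i-\tau_t)(x_i-\tau_t)^\top-\widehat\Gamma_t\Big\|\le H, \tag{6.12}$$

where $H=2\Lambda+\nu_1^2+e_t+C(K+\delta_t)\delta_t$.

Some feasible $w$ is supported on the good indices, so the minimum of (2.4) is at most $H$. For the computed $w$, the value of (2.4) is thus at most $H+1/n$. Subtracting the good part by (6.12) gives

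$$\frac1N\sum_{i\text{ bad}}w_i\{v^\top(x_i-\tau_t)\}^2\le2H+\frac1n\quad\text{for all }|v|=1.$$

The bad indices have total weight at most $\eta N$. By Cauchy–Schwarz and (6.10),

$$(1-\eta)|\mu-\tau|\le\nu_1+\eta\delta_t+\sqrt{\eta(2H+1/n)}. \tag{6.13}$$

*Step 3: transformation.* For a correlation matrix $\Sigma'$, the $(j,k)$ term of $J_\mu(\Sigma')$ is the squared chord between the angles $\pi\mu_{jk}/2$ and $\pi\tau_{jk}(\Sigma')/2$. These angles differ by at most $\pi$. Therefore

$$|\tau(\Sigma')-\mu|^2\le J_\mu(\Sigma')\le\frac{\pi^2}4|\tau(\Sigma')-\mu|^2.$$

The true $\Sigma$ is feasible, so $J_\mu(\Sigma_{t+1})\le J_\mu(\Sigma)+1/n$. Hence

$$\delta_{t+1}\le3|\mu-\tau|+n^{-1/2}. \tag{6.14}$$

*Step 4: contraction.* Combining (6.13) and (6.14),

$$\delta_{t+1}\le C_3\big\{\nu+\sqrt{\eta\Lambda}+\sqrt{e_t}+n^{-1/2}+\sqrt\eta\,\delta_t+\sqrt{\eta K\delta_t}\big\}.$$

Choose $\epsilon_0$ so that $C_3\sqrt\eta\le1/4$. We also have $C_3\sqrt{\eta K\delta_t}\le\delta_t/4+C_3^2\eta K$. Taking expectations and using (6.8), we get

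$$\mathbb E\delta_{t+1}\le\frac12\mathbb E\delta_t+C\Big\{d\sqrt{\frac{\log d}n}+K\epsilon\log\frac1\epsilon\Big\}.$$

Finally, $\delta_0\le d$ and $2^{-T}\le1/n$. Iterating and applying (2.2) proves the theorem. □

### 6.7 Proof of Corollary 3.1

*Proof.* The two copulas are the images of $N(0,\widehat\Sigma)$ and $N(0,\Sigma)$ under the same map. By Devroye et al. (2018), the total variation distance between these Gaussian laws is at most

$$\tfrac32\|\Sigma^{-1/2}\widehat\Sigma\Sigma^{-1/2}-I\|_F\le\tfrac32\|\widehat\Sigma-\Sigma\|_F/\lambda_{\min}(\Sigma).$$

The bound is trivial if $\widehat\Sigma$ is singular. The claim follows from Theorem 3.5 and $\|\Sigma\|\ge1$. □
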